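\documentclass[aps,prl,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Light-induced Kondo effect at arbitrary pulse duration:
Exact solution and an area law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate, to all orders in the pump field, the signal left by an
optical pulse that couples a deep impurity level to a Fermi sea. For a
chirped Lorentzian pulse of any duration $\tau$, we relate the delayed
probe absorption to the equilibrium partition function $Z$ at the
{\em imaginary} inverse temperature $i\pi\tau$. In the Kondo limit, an
$N$-fold degenerate impurity keeps exactly the fraction
$(|Z|^2-1)/(N^2-1)$ of its spin polarization. For spin $1/2$ this equals
$e^{-A}y(A)/3$, where $A$ is the time integral of the light-induced Kondo
temperature and $y$ is the partition function of the {\em spin-1} Kondo
model. We show that, for spin $1/2$, no pulse of the same area preserves
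more polarization. We also obtain the exact circular dichroism that a pump
with a rotating polarization plane induces in unpolarized impurities.
\end{abstract}
\maketitle

Two classic results describe exactly what a pulse of finite length does to
a quantum system. One is the area law for a resonant two-level atom, whose
final state depends only on the time integral of the field envelope
\cite{allen}. The other concerns a noninteracting Fermi sea (FS), from
which a Lorentzian voltage pulse of quantized area excites one electron and
nothing else \cite{levitov}. Neither involves electron correlations.
Shahbazyan, Perakis, and Raikh \cite{spr} showed that correlations are
essential when light couples a deep impurity level to a FS: the Hubbard
repulsion makes $\chi^{(3)}$ diverge, and the pump generates a Kondo
temperature $T_K$. Their nonperturbative result requires a large level
degeneracy $N$ and a pump that varies slowly on the scale $1/T_K$. For
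shorter pulses they gave the lowest-order logarithm.

Optically driven Kondo states have since been studied by mean-field theory
\cite{nakagawa} and by the numerical renormalization group \cite{sbierski}.
Time-dependent Kondo problems have been treated approximately or
numerically \cite{numerics}, and exactly at the anisotropic Toulouse point
\cite{toulouse}. Integrability has been applied to sudden switching
\cite{lesage}. More recently, it has given exact wave functions for special
ramps of the exchange coupling \cite{pasnoori}, from which the impurity
polarization in a FS has still to be extracted. We know of no exact result
for this polarization after a finite pulse of isotropic Kondo coupling.

In this paper, we obtain such a result for every $N$ and every pulse
duration. It rests on one property of Lorentzian pulses. The evolution
operator creates many electron-hole pairs, but they all cancel in its
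{\em trace} over the impurity states. The amplitude that remains is an
equilibrium partition function at imaginary temperature, and it fixes the
signal. For spin $1/2$, the same amplitude gives a sharp bound for pulses
of any other shape.

We use the model of Ref.~\cite{spr} at zero temperature, with infinite
Hubbard repulsion. In the frame rotating with the pump ($\hbar=k_B=1$),
\begin{equation}
\label{Ham}
H(t)=\sum_{{\bf k}\sigma}\varepsilon_k
c^\dagger_{{\bf k}\sigma}c_{{\bf k}\sigma}+E_d(t)\,\hat n
-\mu{\cal E}_2(t)\sum_{{\bf k}\sigma}
\bigl(c^\dagger_{{\bf k}\sigma}d_\sigma+{\rm h.c.}\bigr).
\end{equation}
The impurity is either empty, $|0\rangle$, or in one of $N$ states
$|\sigma\rangle$; $d_\sigma$ takes $|\sigma\rangle$ to $|0\rangle$, and
$\hat n$ is the occupation. The effective level is
$E_d(t)=\varepsilon_d+\omega_2(t)$, where $\omega_2(t)$ is the
instantaneous pump frequency. The pump intensity is measured by
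$\Delta(t)=\pi\rho\mu^2{\cal E}_2^2(t)$, where $\rho$ is the density of
states per spin. The bandwidth $D$ is the largest energy.

The effect of the pulse on the impurity is described by three numbers. Let
$W_o$ be the probability that an occupied level is still occupied
afterwards, and $W_e$ the probability that an empty level is still empty.
By SU($N$) symmetry, every population difference $n_\sigma-n_{\sigma'}$ is
multiplied by the same factor $P$. A probe that arrives after the FS
excitations have left the impurity measures these populations directly. By
the golden rule, its absorption on transition $\sigma$ is
\begin{equation}
\label{probe}
\alpha_\sigma(\omega_1)=\alpha_0\bigl[n_\sigma\,
\theta(\omega_1+\varepsilon_d)-n_0\,\theta(-\omega_1-\varepsilon_d)\bigr],
\end{equation}
where $\alpha_0$ is a constant and $n_0=1-\sum_\sigma n_\sigma$. For $N=2$,
with the two transitions driven by opposite circular polarizations, $P$ is
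the fraction of the circular dichroism that survives the pump.

Consider pulses with a positive envelope $w(t)$ and a chirp tied to it,
\begin{equation}
\label{family}
\Delta(t)=\Delta\,w(t),\qquad
E_d(t)=w(t)\Bigl[E_d+(N-1)\frac{\Delta}{\pi}\ln w(t)\Bigr].
\end{equation}
Since $T_K\propto D(\Delta/D)^{1/N}e^{\pi E_d/N\Delta}$
\cite{haldane,hewson}, the instantaneous Kondo temperature is
$T_K(t)=T_Kw(t)$. We define the length and the {\em Kondo area} of the
pulse as
\begin{equation}
\label{area}
L=\int w(t)\,dt,\qquad A=\int T_K(t)\,dt=T_KL .
\end{equation}
We normalize $T_K$ so that the impurity specific heat at low temperature is
$\pi(N-1)T/3T_K$ \cite{blt}. By the Kondo limit we mean that the
renormalized level is taken far below the Fermi energy, on the scale
$\Delta$, at fixed $A$.

We take three standard inputs from the literature without reproving them.
The first is the existence of the wide-band limit of Eq.~(\ref{Ham}). The
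second is its reduction in the Kondo limit, in real as well as imaginary
time, to a renormalizable exchange model that depends only on $T_K(t)$
\cite{hewson,kaminski}. In that limit the chirp in Eq.~(\ref{family}) is
therefore no restriction: any pump is equivalent to the one with
$w(t)=T_K(t)/T_K$. The third is the equilibrium Bethe-ansatz thermodynamics
\cite{bethe,zja,blt}. We make no further approximation. We now state and
discuss the results; the derivations follow.

Let the envelope be Lorentzian, $w=1/(1+t^2/\tau^2)$, so that $L=\pi\tau$.
Let $Z(\beta)=Z_o+Z_e$ be the impurity partition function of the
{\em static} Anderson model with parameters $\Delta$ and $E_d$, split into
the weights of the occupied and the empty level. We continue these
functions to $\beta=iL$ through ${\rm Re}\,\beta>0$. Then, for any
$\Delta$, $E_d$, $\tau$, and $N$,
\begin{equation}
\label{sumrule}
W_o+(N^2-1)P-W_e=|Z_o(iL)|^2-|Z_e(iL)|^2 .
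\end{equation}
Moreover, the probability that the pump leaves both an occupied impurity
and the FS exactly in their initial state is $|Z_o(iL)|^2/N^2$.

In the Kondo limit an occupied level is not ionized, while an empty level
is filled within a time $1/N\Delta\ll L$. Thus $W_o\to1$ and $W_e\to0$. We
show below that $|Z_e|^2\le W_e$, so Eq.~(\ref{sumrule}) becomes
\begin{equation}
\label{main}
P=\frac{|Z(i\pi\tau)|^2-1}{N^2-1}.
\end{equation}

To evaluate this, put $x=\beta T_K$. Let $z_r(x)$ and $y_r(x)$ be the
partition functions, with the ground-state energy removed, of SU($N$) Kondo
impurities whose Young diagrams have one and two columns of height $r$,
respectively. They obey the fusion equations [Eq.~(1.1) of Ref.~\cite{zja},
with one channel and $x=2e^\zeta$]
\begin{equation}
\label{fusion}
z_r(xe^{i\pi/N})\,z_r(xe^{-i\pi/N})
=z_{r+1}(x)z_{r-1}(x)+y_r(x)\,e^{-x\sin(\pi r/N)},
\end{equation}
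where $z_0=z_N=1$, and $z_{N-1}=z_1$ by conjugation. The ground-state
energy contributes only a phase to $Z(iL)$, so $|Z|^2=z_1(iA)z_{N-1}(-iA)$.
Divide Eq.~(\ref{fusion}) by $z_{r+1}z_{r-1}$, set
$x=x_r\equiv iAe^{-i\pi r/N}$, and multiply over $r$. Because
$x_re^{\pm i\pi/N}=x_{r\mp1}$, the left side telescopes to $|Z|^2$:
\begin{equation}
\label{product}
1+(N^2-1)P=\prod_{r=1}^{N-1}\left[1+
\frac{y_r(x_r)\,e^{-x_r\sin(\pi r/N)}}{z_{r+1}(x_r)\,z_{r-1}(x_r)}\right].
\end{equation}

For $N=2$ there is one factor, and its argument $x_1=A$ is real:
\begin{equation}
\label{half}
P=\tfrac13\,e^{-A}\,y(A).
\end{equation}
Here $y\equiv y_1$ is the partition function of the underscreened spin-1
Kondo model at temperature $1/\pi\tau$. Its logarithm is the average of the
impurity entropy over lower temperatures. This entropy rises from $\ln2$ to
$\ln3$ \cite{bethe}, so $\frac23e^{-A}\le P\le e^{-A}$ for {\em all}
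durations. At high temperature the entropy is
$\ln3-2\pi^2/3\ln^3(T/T_K)$, and therefore
\begin{equation}
\label{limits}
P\simeq1-\frac{2\pi^2}{3\ln^3(1/A)}\quad(A\to0),\qquad
P\simeq\frac23\,e^{-A}\quad(A\to\infty).
\end{equation}
Equation (\ref{half}) thus covers the whole crossover between the short-
and long-pulse regimes identified in Ref.~\cite{spr}.

For $N\ge3$ the $x_r$ are in general complex, with ${\rm Re}\,x_r>0$. The
low-temperature limits are $z_r\to1$ and $y_r\to\binom{N}{r}$, and the
factors $r=1$ and $r=N-1$ dominate Eq.~(\ref{product}) at large $A$:
\begin{equation}
\label{osc}
P\simeq\frac{2N}{N^2-1}\,e^{-A\sin^2(\pi/N)}
\cos\Bigl(\frac A2\sin\frac{2\pi}{N}\Bigr).
\end{equation}
The signal then changes sign as the pulse area grows.

Our next result concerns pulses of {\em arbitrary} shape. For $N=2$ in the
Kondo limit,
\begin{equation}
\label{bound}
|P|\le\tfrac13\,e^{-A}\,y(A)\le\exp\Bigl[-\int T_K(t)\,dt\Bigr].
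\end{equation}
By Eq.~(\ref{half}), the Lorentzian attains the first bound at every $A$,
so that bound cannot be improved. No adiabaticity is required. The
light-induced Kondo temperature is thus a lower limit on the average spin
relaxation rate.

An exact signal is also available when the impurities start unpolarized.
Take $N=2$ and a Lorentzian pulse whose two circular components differ in
frequency by $h\,w(t)$. This is a linearly polarized pump whose plane turns
through a total angle $\vartheta=hL/2$. In the rotating frame, $h$ is a
Zeeman splitting. In the Kondo limit, the induced polarization is
\begin{equation}
\label{twist}
n_\uparrow-n_\downarrow=|Z_\uparrow(iL)|^2-|Z_\downarrow(iL)|^2,
\end{equation}
where $Z_\sigma$ is the equilibrium weight of spin $\sigma$ in the field
$h$. For small $\vartheta$ this equals $2h|Z|^2\,{\rm Re}\,\chi(iL)$, with
$\chi(\beta)$ the static spin susceptibility. The known limits
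$\chi\simeq\frac\beta4[1-1/\ln(1/\beta T_K)]$ and $\chi\to1/2\pi T_K$
\cite{bethe} give
\begin{equation}
n_\uparrow-n_\downarrow\simeq\frac{2\pi\vartheta}{\ln^2A}\quad(A\to0),
\qquad
n_\uparrow-n_\downarrow\simeq\frac{2\vartheta}{\pi A}\quad(A\to\infty).
\end{equation}
At fixed $\vartheta$, the induced dichroism therefore passes through a
maximum at a duration set by $1/T_K$.

We begin the derivations by removing the time dependence of the couplings.
In the interaction picture, the band enters only through
$\psi_\sigma(t)=(2\pi\rho)^{-1/2}\sum_{\bf k}c_{{\bf k}\sigma}
e^{-i\varepsilon_kt}$, with vertex $\sqrt{2\Delta(t)}$. For an exponential
band cutoff,
\begin{equation}
\label{contr}
\langle\psi_\sigma(t)\psi_\sigma^\dagger(t')\rangle
=\langle\psi_\sigma^\dagger(t)\psi_\sigma(t')\rangle
=\frac{1}{2\pi i\,(t-t'-i/D)},
\end{equation}
and $\{\psi_\sigma(t),\psi^\dagger_\sigma(t')\}\to\delta(t-t')$ as
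$D\to\infty$. We introduce a new time, $ds=w\,dt$ with $|s|<L/2$, and the
field $\phi_\sigma(s)=\psi_\sigma(t)/\sqrt{w}$, whose anticommutator is
$\delta(s-s')$. Such reparametrizations are familiar in the theory of
chiral conductors \cite{reparam}.

The cutoff needs care. A cluster of $l$ nearby vertices in the Dyson series
has $l-1$ relative times and at most $l/2$ singular contractions. Hence
only a contracted pair of consecutive vertices diverges. We keep
consecutive vertices at least $\delta$ apart in $s$, restore the omitted
pairs explicitly, and let $\delta\to0$ after $D\to\infty$. The omitted
pairs shift the energy of an impurity state by
\begin{equation}
-\frac{\nu\Delta(t)}{\pi}\int_0^{\delta/w}\frac{du}{u-i/D}
\;\to\;-\frac{\nu\Delta w}{\pi}\ln\frac{iD\delta}{w},
\end{equation}
where $\nu=1$ for the occupied level and $\nu=N$ for the empty one. With
the chirp (\ref{family}), the terms in $\ln w$ add up to
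$(N\Delta/\pi)\,w\ln w$ in both states. They produce an overall phase,
which we drop. The evolution operator ${\cal U}$ is then generated by
\begin{equation}
\label{hs}
{\cal H}(s)=E_d\,\hat n-\frac{\nu\Delta}{\pi}\ln(iD\delta)
-\sqrt{2\Delta}\sum_\sigma
\bigl[\phi_\sigma^\dagger(s)d_\sigma+{\rm h.c.}\bigr].
\end{equation}
All couplings are now constant. At given $L$, the pulse shape enters only
through the {\em state} of the field $\phi$.

For the Lorentzian, $t=\tau\tan(s/\tau)$ and $\sqrt w=\cos(s/\tau)$, and
Eq.~(\ref{contr}) turns into
\begin{equation}
\label{ring}
\langle\phi_\sigma(s)\phi_\sigma^\dagger(s')\rangle
=\frac{1}{2iL\sin[\pi(s-s'-i0)/L]}=\frac1L\sum_{k>0}e^{-ik(s-s')},
\end{equation}
where $k$ runs over half-odd multiples of $2\pi/L$. We can therefore write
$\phi_\sigma(s)=L^{-1/2}\sum_ka_{k\sigma}e^{-iks}$, so that
$\phi_\sigma(s+L)=-\phi_\sigma(s)$. The FS is the state $|F\rangle$ with
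all $k<0$ filled. It is the {\em nondegenerate} zero-energy ground state of
the ring Hamiltonian $H_R=\sum k:\!a^\dagger_{k\sigma}a_{k\sigma}\!:$, and
the pulse lasts exactly one period of the ring.

Since fermion parity is conserved, we may treat $d_\sigma$ as the ordinary
matrix $|0\rangle\langle\sigma|$, commuting with $\phi$. Then ${\cal U}$ is
a matrix whose entries act on the band. We claim that its trace,
${\cal T}={\cal U}_{00}+\sum_\sigma{\cal U}_{\sigma\sigma}$, satisfies
\begin{equation}
\label{lemma}
[H_R,{\cal T}]=0,\qquad {\cal T}|F\rangle=Z(iL)\,|F\rangle .
\end{equation}
Conserved traces of this kind are known from equilibrium impurity problems
\cite{blz,glw}. What matters here is that a Lorentzian pulse realizes one
in real time.

To prove Eq.~(\ref{lemma}), cut the pulse at $s=-L/2+b$ and write
${\cal U}=U_2U_1$. Conjugation with $e^{iH_Rb}$ shifts all times by $b$,
and so turns ${\cal U}$ into $U_1'U_2$. Here $U_1'$ is $U_1$ shifted by a
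full period, that is, with $\phi\to-\phi$. The entries of $U_1$ and $U_2$
involve disjoint arcs of the ring. The points where the arcs meet give no
contact terms, because a contraction across them is integrable
[$\int\!\!\int du\,dv/(u+v)$ converges at the origin]. Entries that
conserve $\hat n$ are even in $\phi$: they commute, and are the same in
$U_1'$ as in $U_1$. Entries that change $\hat n$ are odd: they anticommute,
and have opposite signs in $U_1'$ and $U_1$. In both cases
$(U_1')_{\alpha\gamma}(U_2)_{\gamma\alpha}
=(U_2)_{\gamma\alpha}(U_1)_{\alpha\gamma}$. Summing over $\alpha$ and
$\gamma$ shows that ${\cal T}$ commutes with $H_R$. The nondegenerate state
$|F\rangle$ is therefore an eigenvector.

To find the eigenvalue, compare the Dyson series for
$\langle F|{\cal U}_{\alpha\alpha}|F\rangle$ with the Matsubara series for
the weight of the state $\alpha$, whose contraction is
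$1/2\beta\sin(\pi u/\beta)$. Measure times in units of $L$ and $\beta$,
respectively. A term with $2n$ vertices carries the factor
$(-iL)^{2n}(iL)^{-n}=(iL)^n$ in the first series and
$(-\beta)^{2n}\beta^{-n}=\beta^n$ in the second. The level enters as
$iLE_d$ and $\beta E_d$. With the same relative splitting $\delta/L$, the
Matsubara level shift is $-(\nu\Delta/\pi)\ln(D\beta\delta/L)$, which
equals that in Eq.~(\ref{hs}) at $\beta=iL$. The two series thus agree term
by term, and at fixed $\delta$ both terminate. This proves
Eq.~(\ref{lemma}) and gives, in more detail,
\begin{equation}
\label{xi}
\sum_\sigma{\cal U}_{\sigma\sigma}|F\rangle=Z_o|F\rangle+|\xi\rangle,
\qquad
{\cal U}_{00}|F\rangle=Z_e|F\rangle-|\xi\rangle,
\end{equation}
with one and the same vector $|\xi\rangle$ orthogonal to $|F\rangle$. In
particular, the return amplitude is
$\langle F|{\cal U}_{\sigma\sigma}|F\rangle=Z_o/N$.

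Next, SU($N$) symmetry and the definitions of $P$ and $W_o$ require
\begin{equation}
\langle F|({\cal U}_{\lambda'\sigma'})^\dagger\,
{\cal U}_{\lambda\sigma}|F\rangle
=P\,\delta_{\lambda\sigma}\delta_{\lambda'\sigma'}
+\frac{W_o-P}{N}\,\delta_{\sigma\sigma'}\delta_{\lambda\lambda'} .
\end{equation}
The squared norms of the two vectors (\ref{xi}) are therefore
\begin{equation}
W_o+(N^2-1)P=|Z_o|^2+\langle\xi|\xi\rangle,\qquad
W_e=|Z_e|^2+\langle\xi|\xi\rangle .
\end{equation}
Their difference is Eq.~(\ref{sumrule}), and the second relation gives
$|Z_e|^2\le W_e$.

The proof of Eq.~(\ref{lemma}) did not use spin symmetry, so it also holds
in the field $h$. In the Kondo limit ${\cal U}_{00}|F\rangle\to0$, and the
excited parts of ${\cal U}_{\uparrow\uparrow}|F\rangle$ and
${\cal U}_{\downarrow\downarrow}|F\rangle$ must then be opposite. The
probabilities $W_\sigma$ of keeping spin $\sigma$ thus obey
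$W_\uparrow-W_\downarrow=|Z_\uparrow|^2-|Z_\downarrow|^2$. An unpolarized
impurity ends with $n_\uparrow=(W_\uparrow+1-W_\downarrow)/2$, which yields
Eq.~(\ref{twist}).

The case $N=1$ provides a check of Eq.~(\ref{lemma}) to all orders. The
equation of motion is linear, and it multiplies the initial $d$ by
$\kappa=e^{-(\Delta+iE_d)L}$. Hence $W_o+W_e=1+|\kappa|^2$ and
$\langle({\cal U}_{00})^\dagger{\cal U}_{11}\rangle=\kappa$, so that
$\|{\cal T}|F\rangle\|^2=|1+\kappa|^2$. The resonant-level partition
function is, up to a real shift of the energy,
\begin{equation}
Z(\beta)=\frac{2\pi\,(\beta D)^{\beta\Delta/\pi}}
{\Gamma\bigl(\frac12+\beta\frac{\Delta+iE_d}{2\pi}\bigr)\,
\Gamma\bigl(\frac12+\beta\frac{\Delta-iE_d}{2\pi}\bigr)} .
\end{equation}
The reflection formula for $\Gamma$ gives $|Z(iL)|^2=|1+\kappa|^2$. The two
results agree, so no weight is left for excited states.

It remains to derive the bound (\ref{bound}). Suppose first that $w$ is
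smooth and positive, and that $t^2w(t)$ is a smooth positive function of
$1/t$ at infinity. The new time is then related to that of a Lorentzian by
a smooth deformation of the ring. The correlator of $\phi$ differs from
Eq.~(\ref{ring}) by a smooth kernel, so the FS is a normalized state
$|F_w\rangle$ in the same Fock space \cite{shale}.

In the Kondo limit ${\cal H}=2\pi J\,{\bf S}\cdot{\bf j}(s)$, where
${\bf S}$ is the impurity spin, ${\bf j}$ is the spin density of $\phi$,
and $J$ is the dimensionless exchange constant. Define Hermitian band
operators $R^{ab}$ and $Q^a$ by
${\cal U}^\dagger S^a{\cal U}=\sum_bR^{ab}S^b+Q^a$. Spin isotropy and the
completeness relation for Pauli matrices give
\begin{equation}
\label{Y}
P=\tfrac13\langle F_w|{\cal Y}|F_w\rangle,\qquad
{\cal Y}\equiv\sum_aR^{aa}={\cal T}^\dagger{\cal T}-1 .
\end{equation}
The operator ${\cal Y}$ is Hermitian, commutes with $H_R$, and does not
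depend on the pulse shape. Its eigenvalue on $|F\rangle$ is
$Y_0=e^{-A}y(A)>0$. We must show that no eigenvalue is larger in modulus.

For consecutive time intervals the matrices $R$ multiply, because spin
densities at different times commute. Together with
$i[{\cal H},S^a]=2\pi J\epsilon^{abc}j^bS^c$, this gives, at noncoincident
times,
\begin{equation}
\label{spin1}
R={\rm T}\exp\Bigl[-2\pi iJ\int ds\,{\bf\Sigma}\cdot{\bf j}(s)\Bigr],
\end{equation}
where $(\Sigma^b)_{ac}=i\epsilon^{abc}$ are the spin-1 matrices. Coincident
times add local, spin-isotropic terms. The only such terms of scaling
dimension at most one are a constant and ${\bf\Sigma}\cdot{\bf j}$. With
point splitting, Eq.~(\ref{spin1}) therefore holds with a renormalized $J$
and an overall factor. Both are {\em real}, since the entries of $R$ and of
$-i{\bf\Sigma}\cdot{\bf j}$ are Hermitian. Their values will not be needed.

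Now introduce a coordinate $q$ and the fields
\begin{equation}
\label{Psi}
\Psi_\sigma(q,s)=\sqrt{\frac iL}\sum_ka_{k\sigma}e^{-k(q+is)},\qquad
\bar\Psi_\sigma(q,s)=\sqrt{\frac iL}\sum_ka^\dagger_{k\sigma}e^{k(q+is)} .
\end{equation}
When ordered in $q$, their contraction in $|F\rangle$ at separation $(q,s)$
is $1/2L\sin[\pi(s-iq)/L]$. This is the Matsubara propagator of an infinite
chiral wire at temperature $1/L$, with position $q$ and imaginary time $s$.
The spin density of the wire at $q=0$ is $i{\bf j}$. Up to a constant
factor, the trace of Eq.~(\ref{spin1}) is therefore the {\em thermal}
weight of a spin-1 impurity coupled to this wire by a Hermitian exchange
interaction. This explains, independently of the Bethe ansatz, why a spin-1
partition function appears in Eq.~(\ref{half}). It also identifies
${\cal T}^\dagger{\cal T}=1+{\cal Y}$ with the operator fusion relation of
Refs.~\cite{blz,glw}.

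Place $m$ such impurities at distinct points of a fixed segment of the
wire. Let $B$ and $C$ be products of fields at larger and smaller $q$ than
this segment, respectively. By Wick's theorem, each impurity inserts
$e^{H_Rq}{\cal Y}e^{-H_Rq}={\cal Y}$, so the normalized Matsubara
correlator is
\begin{equation}
\label{replica}
\langle BC\rangle_m=\langle F|B\,({\cal Y}/Y_0)^m\,C|F\rangle .
\end{equation}
Any mode operator can be written as
\begin{equation}
a_{k\sigma}=\frac{1}{\sqrt{iL}}\int ds\,e^{iks}
\int dq\,f(q)\,e^{kq}\,\Psi_\sigma(q,s),
\end{equation}
and similarly for $a^\dagger_{k\sigma}$, where $f$ is any smooth function
of compact support and unit integral. In the wire, the inner integral is a
fermion operator of finite norm, $(\int f^2e^{2kq}dq)^{1/2}$, taken at
imaginary time $s$. By choosing disjoint, suitably ordered supports, we can
make $C|F\rangle$ and $\langle F|B$ any two Fock basis states.

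For every Hermitian Hamiltonian, H\"older's inequality bounds a Matsubara
correlator by the product of the operator norms \cite{araki}. Each matrix
element (\ref{replica}) is therefore bounded by a constant
{\em independent of $m$}. The eigenspaces of $H_R$ are finite dimensional,
so ${\cal Y}$ has a complete set of eigenvectors that are finite
combinations of basis states. For each eigenvalue $Y$, the sequence
$|Y/Y_0|^m$ is then bounded, which requires $|Y|\le Y_0$. Thus
$\|{\cal Y}\|=Y_0$, and Eq.~(\ref{Y}) yields Eq.~(\ref{bound}).

Pulses with faster-decaying wings, such as a Gaussian, are covered by
adding a Lorentzian pedestal and sending its area to zero. The exchange
coupling due to the pedestal vanishes in this limit, as the inverse
logarithm of its area. Note also that we have bounded an operator norm.
Equation (\ref{bound}) therefore remains valid for any spin-isotropic
initial state of the band that is uncorrelated with the impurity.

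These predictions could be tested in the acceptor-doped GaAs/AlGaAs wells
proposed in Ref.~\cite{spr}. For $T_K=0.1$~meV, the crossover $A=1$ occurs
at $\tau\simeq2$~ps, and the temperature should be well below
$1/\pi\tau\simeq1$~K. Equation (\ref{half}) is sensitive to the wings of
the pulse. An estimate from the running coupling suggests that cutting them
at $|t|=t_1$ changes $P$ by an amount of order $1/\ln^2(t_1/T_K\tau^2)$.
The bound (\ref{bound}) needs no pulse shaping. For an unchirped pump with
intensity $\propto e^{-t^2/\tau_p^2}$, it applies with
$A\simeq T_K\tau_p(2\Delta/|E_d|)^{1/2}$.

In conclusion, the spin signal left by a light-induced Kondo state is fixed
exactly by equilibrium thermodynamics when the pulse is Lorentzian. For
spin $1/2$, the same function bounds the signal for every other shape.
Several questions remain open. Outside the Kondo limit, Eq.~(\ref{sumrule})
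is only one relation among $W_o$, $W_e$, and $P$. We have not extended the
bound to $N\ge3$, where the signal oscillates, nor computed the spectrum of
a probe that overlaps the pump. Finally, like Ref.~\cite{spr}, we have
omitted the hole potential responsible for the Fermi edge singularity.

\end{document}
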